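\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\title{Global existence and blow-up for mildly degenerate Kirchhoff equations with weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\uep}{u_{\ep}}
\newcommand{\qed}{\nobreak\quad$\Box$\bigskip}
\numberwithin{equation}{section}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$\ep\uep''+(1+t)^{-p}\uep'+m(|A^{1/2}\uep|^{2})A\uep=0,$$
where $0\le p\le 1$, $A$ is a nonnegative self-adjoint operator, and $m\ge 0$ does not vanish at the initial time. When $p=0$ or $\inf m>0$, global solutions are known to exist for small $\ep$ and every locally Lipschitz $m$. The corresponding question for degenerate equations with $p>0$ was left open by Ghisi and Gobbino.

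We show that the answer is negative for every $p\in(0,1]$: even with $m$ and the data of class $C^{\infty}$, solutions may blow up in finite time for arbitrarily small $\ep$. We also give a condition on $m$ and $p$ which implies global existence for every $A$, and we prove that the exponent in this condition is sharp. In particular we obtain global existence in the whole range $0\le p\le1$ for all real analytic $m$, and for all powers $m(r)=r^{\gamma}$, $\gamma>0$, without coerciveness of $A$.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35B25, 35B40, 35B44, 35L80, 35L90.

\medskip
\noindent{\bf Key words:} degenerate Kirchhoff equations, weak dissipation, noncoercive operators, global existence, blow-up.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a nonnegative self-adjoint operator on $H$. Given $m:[0,+\infty)\to[0,+\infty)$, $p\in[0,1]$ and $\ep>0$, we are interested in the problem
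\begin{gather}
\ep\uep''(t)+\frac{1}{(1+t)^{p}}\uep'(t)+m(|A^{1/2}\uep(t)|^{2})A\uep(t)=0,\label{eq}\\
\uep(0)=u_{0}\in D(A),\qquad \uep'(0)=u_{1}\in D(A^{1/2}).\label{data}
\end{gather}
For $A=-\Delta$ this is Kirchhoff's model of a vibrating string or membrane, with a friction that fades in time if $p>0$ (\emph{weak dissipation}). The problem is \emph{nondegenerate} if $\inf m>0$, and \emph{mildly degenerate} if one only knows that $m(|A^{1/2}u_{0}|^{2})>0$. The basic question is whether, for fixed data, the solution is global for all small $\ep$.

For $p=0$ the answer is positive. It is due to \textsc{E.~H.~de Brito}~\cite{brito} and \textsc{Y.~Yamada}~\cite{yamada} for nondegenerate equations, to \textsc{K.~Nishihara and Y.~Yamada}~\cite{ny} for $m(r)=r^{\gamma}$ with $\gamma\ge1$, and to \textsc{M.~Ghisi and M.~Gobbino}~\cite{gg-diss} for every locally Lipschitz $m\geq 0$ (see \cite{g-nonlip} for $0<\gamma<1$, and \cite{gg-decay} for decay rates). For nondegenerate equations it remains positive when $0<p\le1$, by the work of \textsc{T.~Yamazaki}~\cite{yamazaki} and of Ghisi and Gobbino~\cite{gg-ndg}.

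Much less is known when degeneracy and weak dissipation occur together. After a result of \textsc{K.~Ono} for $m(r)=r$ and $p\le1/3$ (see \cite[Section~6]{survey}), the powers $m(r)=r^{\gamma}$ were treated in \cite{gg-weak}; see also \cite{g-weak} for the limit $\ep\to0$. If $A$ is coercive, all $\gamma>0$ and $p\le 1$ are covered. If it is not, the result requires
\begin{equation}\label{oldrange}
p\le\frac{\gamma^{2}+1}{\gamma^{2}+2\gamma-1}\quad\mbox{when }\gamma\ge1,\qquad\qquad
p\le\frac{\gamma}{\gamma+2}\quad\mbox{when }0<\gamma<1.
\end{equation}
Two questions were thus left open (see the introduction of \cite{gg-weak} and \cite[Table~1]{survey}). The first is what happens for noncoercive operators when $p\le 1$ violates (\ref{oldrange}). The second is whether the theorem for general locally Lipschitz nonlinearities extends to any $p>0$, even for coercive operators. We are not aware of later progress on either of them.

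We answer both. Theorem~\ref{t1} gives global existence for every nonnegative $A$ under a single condition $(H_{p})$ on $m$. All powers satisfy this condition for all $p\le1$, so that (\ref{oldrange}) can be dropped. On the other hand, the theorem of \cite{gg-diss} fails for every $p\in(0,1]$. Theorem~\ref{t2} exhibits a family of Lipschitz nonlinearities for which $(H_{p})$ is exactly the borderline between global existence and blow-up. Theorem~\ref{t3} shows that blow-up may occur with $m$, $u_{0}$, $u_{1}$ of class $C^{\infty}$.

Our argument is related to an idea of \textsc{M.~Ghisi}~\cite{g-limits}, who found the exact asymptotics of global solutions when $p=0$, $m(r)=r^{\gamma}$, and $A$ is coercive with a basis of eigenvectors. She regards the equation as a linear one with coefficient $c(t)=m(|A^{1/2}\uep(t)|^{2})$, and shows that the lowest active eigenvalue $\nu^{2}$ takes over. What remains is a scalar law for $c$, whose integration gives $2\gamma\nu^{2}(1+t)c(t)\to1$. Our a priori estimate has a similar form. Here there may be no lowest eigenvalue; we work with a nonincreasing effective frequency $P(t)$, and we prove an analogous scalar law (see (\ref{law})). For powers it yields $(1+t)^{p+1}P(t)c(t)\le C$, which is the bound needed to continue the solution. The energy $P$ comes from \cite{g-nonlip}; in \cite{gg-weak} its monotonicity is used in the form $P(t)\le P(0)$.

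The counterexamples show a similar separation of roles. The lowest mode drives the coefficient, and the other modes solve linear equations. When the friction has become weak enough, inertia carries the lowest mode into a zero of $m$, and the high modes are amplified on the way. The use of oscillations that accumulate at a flat zero of the coefficient goes back to the linear example of \textsc{F.~Colombini and S.~Spagnolo}~\cite{cs}. Linear counterexamples were transferred to Kirchhoff equations in \cite{gg-loss}, where they produce an instantaneous loss of derivatives. A different mechanism gives blow-up for a nondegenerate equation with an external force~\cite{gg-billiards}. Here there is no external force, and the same $m$ and the same data have to work for arbitrarily small $\ep$.

Section~\ref{sec:statements} recalls two known results and contains our statements. Section~\ref{sec:proofs} begins with linear estimates and the proof of global existence. It then describes the decomposition common to the two counterexamples, and ends with their construction.

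\section{Statements}\label{sec:statements}

\subsection{Notations and preliminaries}

We always assume that $m$ is continuous in $[0,+\infty)$ and locally Lipschitz in $(0,+\infty)$. We set
$$g(r):=r\,m(r),\qquad b(t):=(1+t)^{-p},\qquad B(t):=\int_{0}^{t}b(s)\,ds,$$
$$\sigma_{\ep}(t):=|A^{1/2}\uep(t)|^{2},\qquad \sigma_{0}:=|A^{1/2}u_{0}|^{2}.$$
By a solution in $[0,T)$ we mean a solution in the class
$$C^{2}([0,T);H)\cap C^{1}([0,T);D(A^{1/2}))\cap C^{0}([0,T);D(A)).$$
The local theory is standard (see \cite{ag,gg-diss}, and \cite[Section~3.3]{gg-weak}).

\begin{thmbibl}\label{A}
Let $g(\sigma_{0})>0$ and $\ep>0$. There is a maximal $T\in(0,+\infty]$ such that (\ref{eq}), (\ref{data}) has a solution in $[0,T)$ with $g(\sigma_{\ep}(t))>0$. Any other solution coincides with it as long as both are defined. If $T<+\infty$, then
$$\liminf_{t\to T^{-}}g(\sigma_{\ep}(t))=0\qquad\mbox{or}\qquad
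\limsup_{t\to T^{-}}\left(|A^{1/2}\uep'(t)|+|A\uep(t)|\right)=+\infty.$$
\end{thmbibl}

We say that $\uep$ \emph{blows up} if $T<+\infty$ and $\limsup_{t\to T^{-}}|A\uep(t)|=+\infty$. In this case the problem has no global solution. The next result is proved in \cite{gg-ndg} (see also \cite[Theorem~5.1]{survey}).

\begin{thmbibl}\label{B}
Let $m$ be locally Lipschitz in $[0,+\infty)$ with $\inf m>0$, and let $p\in[0,1]$. Then (\ref{eq}), (\ref{data}) has a unique global solution for every small enough $\ep$.
\end{thmbibl}

In Theorem~\ref{B} it suffices that $m>0$ in $[0,\sigma_{0}]$. Indeed $m$ is then positive in some $[0,\sigma_{1}]$ with $\sigma_{1}>\sigma_{0}$, and we can apply the theorem to $m(\min\{r,\sigma_{1}\})$. Since $\ep|\uep'|^{2}+\int_{0}^{\sigma_{\ep}}m$ is nonincreasing, for small $\ep$ the value $\sigma_{1}$ is never reached.

Assume now that $g(\sigma_{0})>0$. Let $\sigma_{*}$ be the largest zero of $g$ in $[0,\sigma_{0}]$, and fix $\sigma_{1}>\sigma_{0}$ such that $g>0$ in $(\sigma_{*},\sigma_{1}]$. Set
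$$\Phi(r):=1+\int_{r}^{\sigma_{1}}\frac{ds}{g(s)}\quad(\sigma_{*}<r\le\sigma_{1}),\qquad\qquad
\theta:=\frac{2p}{p+1}\in[0,1].$$
Our condition is that, for some $K>0$,
\begin{equation}\tag{$H_{p}$}
|g'(r)|\,\Phi(r)^{\theta}\le K\qquad\mbox{for almost every }r\in(\sigma_{*},\sigma_{1}).
\end{equation}
It involves only the behaviour of $m$ in a right neighbourhood of $\sigma_{*}$, and it becomes stronger as $p$ increases.

\subsection{Statements}

We begin with global existence. Neither coerciveness of $A$ nor monotonicity of $m$ is required.

\begin{thm}\label{t1}
Let $p\in[0,1]$ and $g(\sigma_{0})>0$, and assume $(H_{p})$. There exist $\ep_{0}>0$ and $C>0$ such that, for every $\ep\in(0,\ep_{0}]$, problem (\ref{eq}), (\ref{data}) has a unique global solution. For all $t\ge0$ it satisfies $\sigma_{*}<\sigma_{\ep}(t)<\sigma_{1}$, $|\uep(t)|\le C$, and
\begin{equation}\label{decay}
\frac{1}{C}\left(\sigma_{\ep}(t)+\frac{|A\uep(t)|^{2}}{\sigma_{\ep}(t)}\right)\le
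\frac{\Phi(\sigma_{\ep}(t))}{(1+t)^{p+1}}\le C.
\end{equation}
In particular $\sigma_{\ep}(t)\to\sigma_{*}$ as $t\to+\infty$.
\end{thm}

\begin{cor}\label{c1}
Let $m(r)=r^{\gamma}$ with $\gamma>0$, let $p\in[0,1]$ and $A^{1/2}u_{0}\neq0$. For every small enough $\ep$ there is a unique global solution, and
\begin{gather}
\frac{C^{-1}}{(1+t)^{(p+1)/\gamma}}\le|A^{1/2}\uep(t)|^{2}\le\frac{C}{(1+t)^{(p+1)/(\gamma+1)}},\label{pow1}\\
|A\uep(t)|^{2}\le\frac{C\,|A^{1/2}\uep(t)|^{2(1-\gamma)}}{(1+t)^{p+1}},\qquad
|\uep'(t)|^{2}\le\frac{C}{(1+t)^{2}},\label{pow2}
\end{gather}
with $C$ independent of $\ep$ and $t$.
\end{cor}

\begin{cor}\label{c2}
Let $m\ge0$ be real analytic in $[0,+\infty)$, let $p\in[0,1]$ and $m(\sigma_{0})>0$. For every small enough $\ep$ there is a unique global solution.
\end{cor}

The counterexamples concern the \emph{periodic string}. This means that $H$ is the space of functions in $L^{2}(\re/2\pi\mathbb{Z})$ with zero mean, and $Au=-u_{xx}$. This operator is coercive.

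\begin{thm}\label{t2}
Let $a\ge0$, and consider the locally Lipschitz function
$$m(r):=\frac{|r-1|}{\left(1+\big|\log|r-1|\big|\right)^{a}},\qquad m(1):=0.$$
It satisfies $(H_{p})$ with $\sigma_{*}=1$ if and only if $p\le a/(a+2)$. Moreover the following holds.
\begin{enumerate}
\item If $0\le p\le a/(a+2)$, then for every $A$ and all data with $m(\sigma_{0})>0$ the solution is global for every small enough $\ep$.
\item If $a/(a+2)<p\le1$, there are data for the periodic string, with $m(\sigma_{0})>0$, such that $\uep$ blows up for every small enough $\ep$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t3}
There exist a nonnegative $m\in C^{\infty}([0,+\infty))$ which vanishes only at $r=1$, data $u_{0},u_{1}$ of class $C^{\infty}$ for the periodic string with $m(\sigma_{0})>0$, and a sequence $\ep_{n}\to0^{+}$, such that $u_{\ep_{n}}$ blows up for every $n\ge1$ and every $p\in[1/n,1]$.
\end{thm}

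Some comments are in order.
\begin{itemize}
\item Condition $(H_{0})$ says that $g$ is Lipschitz in $[\sigma_{*},\sigma_{1}]$. Thus for $p=0$ we recover the existence results quoted in the introduction. Condition $(H_{1})$ also allows zeros of infinite order, such as that of $m(r)=e^{-1/r}$.
\item Estimate (\ref{pow1}) is the one obtained in \cite{gg-weak} in the range (\ref{oldrange}). For $\gamma\geq 1$ the decay exponent of $|\uep'|^{2}$ in that paper is $2-(p+1)(\gamma-1)/(\gamma^{2}+\gamma)$, which (\ref{pow2}) raises to $2$.
\item The thresholds $a/(a+2)$ fill $[0,1)$. Hence for no $p\in(0,1]$ can the exponent $\theta$ in $(H_{p})$ be replaced with a smaller one. For $a=0$ we find that $m(r)=|r-1|$ gives blow-up for every $p\in(0,1]$.
\item We do not claim that $(H_{p})$ is necessary for each individual $m$. Both counterexamples use a zero of $m$ at a positive value of $r$. We do not know whether there are similar examples where $m$ vanishes only at the origin.
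\end{itemize}

\section{Proofs}\label{sec:proofs}

From now on we write $u$ and $\sigma$ instead of $\uep$ and $\sigma_{\ep}$. Differential relations are meant almost everywhere. We often use that $0<b\le1$ and $|b'|\le b^{2}$, together with the following elementary fact.

\begin{lemma}\label{ode}
Let $X$ be locally absolutely continuous in $[0,S)$, let $\beta\ge0$ be continuous, and let $Y$ be nondecreasing. If $X'\le-\beta(X-Y)$, then $X(t)\le\max\{X(0),Y(t)\}$ for all $t\in[0,S)$.
\end{lemma}

To prove it, replace $Y$ in $[0,t]$ with the constant $Y(t)$ and integrate.

\subsection{Linear equations and estimates}

Let $c$ be a positive locally Lipschitz function, and let $v$ be a solution of $\ep v''+bv'+cAv=0$. Set
$$F_{v}:=\ep\frac{|A^{1/2}v'|^{2}}{c}+|Av|^{2}.$$
We need the classical identities
\begin{gather}
F_{v}'=-\left(2b+\ep\frac{c'}{c}\right)\frac{|A^{1/2}v'|^{2}}{c},\qquad
(cF_{v})'=-2b|A^{1/2}v'|^{2}+c'|Av|^{2},\label{derF}\\
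\ep\langle Av,v'\rangle'+b\langle Av,v'\rangle=\ep|A^{1/2}v'|^{2}-c|Av|^{2}.\label{virial}
\end{gather}
They are immediate for bounded $A$, and they follow in general by spectral truncation in their integrated form. By (\ref{derF}), $F_{v}$ is nonincreasing where $-\ep c'/c\le2b$, and in any case
\begin{equation}\label{BV}
(cF_{v})(t)\le(cF_{v})(s)\exp\left(\int_{s}^{t}\frac{\max\{c',0\}}{c}\right)\qquad(s\le t).
\end{equation}

For a single frequency $\lambda>0$ the equation reads
\begin{equation}\label{mode}
\ep z''+bz'+\lambda^{2}cz=0,\qquad z(t)\in\re^{2}.
\end{equation}
Then (\ref{BV}) holds for $E:=\ep|z'|^{2}+\lambda^{2}c|z|^{2}$ in place of $cF_{v}$, and
\begin{equation}\label{wronsk}
e^{B(t)/\ep}\det(z(t),z'(t))\quad\mbox{is constant.}
\end{equation}
The next result says that a high mode loses most of its energy when $c$ approaches zero. Through (\ref{wronsk}) it will give lower bounds for $|z|$.

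\begin{prop}\label{p1}
Let $0\le t_{1}<t_{2}<t_{*}\le t_{1}+\ep$ and $\kappa\in(0,1]$. Let $z$ solve (\ref{mode}) in $[t_{1},t_{2}]$, and assume that in this interval
$$\frac{c'(t)}{c(t)}\le-\frac{\kappa}{t_{*}-t},\qquad\qquad
\lambda\,(t_{*}-t)\sqrt{c(t)/\ep}\ge8.$$
Then
$$E(t_{2})\le2\left(\frac{t_{*}-t_{2}}{t_{*}-t_{1}}\right)^{\kappa/4}E(t_{1}).$$
\end{prop}

\paragraph{Proof of Proposition \ref{p1}}
Put $d:=t_{*}-t$, $W:=\ep\,z\cdot z'$ and $\widehat{E}:=E-\kappa W/(2d)$. The second assumption gives $|W|\le dE/16$, hence $|\widehat{E}-E|\le E/32$. We have
$$E'\le-\frac{\kappa}{d}\lambda^{2}c|z|^{2},\qquad W'=\ep|z'|^{2}-\lambda^{2}c|z|^{2}-\frac{b}{\ep}W.$$
Since $0\le b/\ep\le1/d$, it follows that
$$\widehat{E}'\le-\frac{\kappa}{2d}E+\frac{\kappa}{2d}\left(\frac{b}{\ep}-\frac{1}{d}\right)W
\le-\frac{15\kappa}{32d}E\le-\frac{\kappa}{4d}\widehat{E}.$$
An integration completes the proof.\qed

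\subsection{Proof of Theorem \ref{t1} and of its corollaries}

Since $g(\sigma_{*})=0$ and $\Phi$ is decreasing, $(H_{p})$ gives $g(r)\le K(r-\sigma_{*})\Phi(r)^{-\theta}$. Therefore $\Phi(r)\to+\infty$ as $r\to\sigma_{*}^{+}$. Recalling that $rm'=g'-m$, we also find that
\begin{equation}\label{mbound}
m(r)\le K\Phi(r)^{-\theta},\qquad r|m'(r)|\le2K\Phi(r)^{-\theta}\qquad\mbox{in }(\sigma_{*},\sigma_{1}).
\end{equation}

Let $u$ be the solution given by Theorem~\ref{A}, and let $c:=m(\sigma)$. We define
$$Q:=\frac{|Au|^{2}}{\sigma},\qquad
R:=\frac{\ep}{c\sigma}\left(|A^{1/2}u'|^{2}-\frac{(\sigma')^{2}}{4\sigma}\right),\qquad
P:=Q+R,\qquad J:=-\frac{\ep\sigma'}{2bc\sigma}.$$
The Cauchy--Schwarz inequality gives $R\ge0$. By (\ref{virial}) we have
$$\ep\sigma''+b\sigma'=2\ep|A^{1/2}u'|^{2}-2c|Au|^{2}.$$
We use this equation and (\ref{derF}) to differentiate $J$ and $P=F_{u}/\sigma-\ep(\sigma')^{2}/(4c\sigma^{2})$. The result is
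\begin{gather}
P'=-\left(\frac{2b}{\ep}+\frac{c'}{c}+\frac{2\sigma'}{\sigma}\right)R,\label{derP}\\
J'=-(1+\delta)\frac{b}{\ep}J+\frac{Q-R}{b},\qquad\mbox{where}\quad
\delta:=\frac{\ep}{b}\left(\frac{b'}{b}+\frac{c'}{c}+\frac{\sigma'}{2\sigma}\right).\label{derJ}
\end{gather}
As long as $\sigma_{*}<\sigma<\sigma_{1}$ we also set $\varphi(t):=\Phi(\sigma(t))$, so that $\varphi'=2bJ/\ep$. The number $\varphi_{0}:=\varphi(0)>1$ does not depend on $\ep$.

Fix $L\ge1$ such that $P(0)\le L$ and $|J(0)|\le\ep L$ for all $\ep\le1$. We assume that
\begin{equation}\label{small}
54\,\ep L\le1,\qquad 36\,\ep L^{2}\le\min\{2,\varphi_{0}-1\},\qquad 240\,\ep KL^{2}\le1.
\end{equation}
Let $[0,S)\subseteq[0,T)$ be the largest interval in which
\begin{equation}\label{boot}
\sigma_{*}<\sigma<\sigma_{1},\qquad\qquad |J|<\frac{\varphi^{\theta}}{40K}.
\end{equation}
Then $S>0$. In $[0,S)$ estimates (\ref{mbound}) and (\ref{boot}) give
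\begin{equation}\label{slow}
\ep\frac{|\sigma'|}{\sigma}\le\frac{b}{20},\qquad\qquad\ep\frac{|c'|}{c}\le\frac{b}{10}.
\end{equation}
Since $\ep\le1/8$, it follows that $|\delta|\le1/4$, that $F_{u}$ is nonincreasing, and that
\begin{equation}\label{ineq}
P'\le-\frac{b}{\ep}R\le0,\qquad\qquad|J|'\le-\frac{3b}{4\ep}|J|+\frac{P}{b}.
\end{equation}

\paragraph{\textsc{Estimates on $P$ and $J$}}
Let
$$I(t):=L+\int_{0}^{t}\frac{P}{b},\qquad\qquad\tau(t):=1+\int_{0}^{t}\frac{1}{b},$$
so that $(1+t)^{p+1}/2\le\tau\le(1+t)^{p+1}$. The monotonicity of $P$ implies
\begin{equation}\label{mono}
\tau P\le I\le L\tau.
\end{equation}
Interpolating between $P\le I/\tau$ and $P\le L$ we obtain
\begin{equation}\label{interp}
P\le L^{1-\theta}(I/\tau)^{\theta}\le2LI^{\theta}b^{2}.
\end{equation}
Hence (\ref{ineq}) and Lemma~\ref{ode} give
\begin{equation}\label{estJ}
|J|\le3\ep LI^{\theta}.
\end{equation}
We also integrate the two inequalities in (\ref{ineq}). For the first one we integrate by parts and use that $(b^{-2})'\le2/b$. We get
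\begin{equation}\label{ints}
\int_{0}^{t}\frac{R}{b}\le-\ep\int_{0}^{t}\frac{P'}{b^{2}}\le2\ep I(t),\qquad\quad
\int_{0}^{t}\frac{b}{\ep}|J|\le\frac{4}{3}\big(\ep L+I(t)-L\big).
\end{equation}

\paragraph{\textsc{The scalar law}}
Since $Q-R=P-2R$, the integral of (\ref{derJ}) reads
$$\frac{\varphi(t)-\varphi_{0}}{2}=\int_{0}^{t}\frac{P}{b}+J(0)-J(t)-\int_{0}^{t}\delta\,\frac{b}{\ep}J-2\int_{0}^{t}\frac{R}{b}.$$
By (\ref{estJ}), (\ref{ints}) and (\ref{small}), the sum of the last four terms has absolute value at most
$$\frac{I-L}{3}+9\ep LI\le\frac{I-L}{2}+9\ep L^{2}.$$
Therefore
\begin{equation}\label{law}
\int_{0}^{t}\frac{P}{b}-18\ep L^{2}\le\Phi(\sigma(t))-\Phi(\sigma_{0})\le3\int_{0}^{t}\frac{P}{b}+18\ep L^{2}.
\end{equation}
Using (\ref{small}) and (\ref{mono}) we deduce that
\begin{equation}\label{estphi}
\frac{\varphi_{0}+1}{2}+I-L\le\varphi\le\varphi_{0}+3L\tau,\qquad\mbox{and hence}\quad I\le L\varphi.
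\end{equation}

\paragraph{\textsc{Global existence}}
By (\ref{estJ}), (\ref{estphi}) and (\ref{small}), in $[0,S)$ we have
$$|J|\le3\ep L^{2}\varphi^{\theta}\le\frac{\varphi^{\theta}}{80K}.$$
Suppose that $S<+\infty$. By (\ref{estphi}) the function $\sigma$ stays in a compact subset of $(\sigma_{*},\sigma_{1})$, and $F_{u}$ is bounded. Theorem~\ref{A} then gives $S<T$. But in this case (\ref{boot}) holds also at $t=S$, against the definition of $S$. Thus $S=T=+\infty$. Moreover (\ref{mono}) and (\ref{estphi}) give
\begin{equation}\label{estQ}
Q\le P\le\frac{L\varphi}{\tau},\qquad\qquad\varphi\le(\varphi_{0}+3L)\tau.
\end{equation}

\paragraph{\textsc{Estimate on $|u|$}}
The equation implies
\begin{equation}\label{speed}
\ep|u'|'\le-b|u'|+c|Au|.
\end{equation}
By (\ref{mbound}), (\ref{interp}) and (\ref{estphi}) we have $cQ\le2KL^{2}b^{2}$. Thanks to (\ref{slow}), the function $G:=|u'|/\sqrt{c\sigma}$ then satisfies $\ep G'\le-bG/2+\sqrt{2K}Lb$. By Lemma~\ref{ode} it is bounded independently of $t$ and $\ep$. Reducing $\ep$ we can therefore assume that $\ep|u'|^{2}\le c\sigma$.

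Now let $\beta:=1/b$, so that $0\le\beta'\le1$ and $\int_{0}^{\infty}|\beta''|\le1$. The function
$$D:=\ep\beta\langle u,u'\rangle+\frac{1}{2}(1-\ep\beta')|u|^{2}$$
satisfies
$$D'=\beta\left(\ep|u'|^{2}-c\sigma\right)-\frac{\ep}{2}\beta''|u|^{2}.$$
Setting $U(t):=\max_{[0,t]}|u|^{2}$ we obtain $2D\le2|D(0)|+\ep U$, whence
$$\ep\beta\left(|u|^{2}\right)'+\frac{7}{8}|u|^{2}\le2|D(0)|+\frac{U}{8}.$$
Lemma~\ref{ode} gives $U\le|u_{0}|^{2}+3|D(0)|+U/7$, so that $|u|$ is bounded independently of $t$ and $\ep$. Since $\sigma\le|u|^{2}Q$, estimate (\ref{decay}) follows from (\ref{estQ}). Finally $\sigma/\Phi(\sigma)\to0$, and this forces $\sigma\to\sigma_{*}$.\qed

\paragraph{Proof of Corollary \ref{c1}}
Here $\sigma_{*}=0$, $g'(r)=(\gamma+1)r^{\gamma}$, and $\Phi(r)$ is comparable with $r^{-\gamma}$ in $(0,\sigma_{1}]$. Thus $(H_{1})$ holds, and (\ref{decay}) gives (\ref{pow1}) and the first estimate in (\ref{pow2}). These imply $c|Au|\le C(1+t)^{-p-1}$. By (\ref{speed}) the function $X:=(1+t)|u'|$ satisfies $\ep X'\le-(1-\ep)bX+Cb$, and we conclude by Lemma~\ref{ode}.\qed

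\paragraph{Proof of Corollary \ref{c2}}
If $m>0$ in $[0,\sigma_{0}]$ we use Theorem~\ref{B} and the remark after it. Otherwise $m(\sigma_{*})=0$. Then $g$ vanishes at $\sigma_{*}$ with a finite order $k\ge2$, because either $\sigma_{*}=0$, or $\sigma_{*}$ is an interior minimum point of $m$. Near $\sigma_{*}$ the functions $g'$ and $1/\Phi$ are both comparable with $(r-\sigma_{*})^{k-1}$, and so $(H_{1})$ holds.\qed

\subsection{A decomposition of $\uep$}\label{sec:dec}

We now consider the periodic string, with its orthonormal basis
$$e_{\lambda}:=\pi^{-1/2}\cos(\lambda\,\cdot),\qquad\tilde{e}_{\lambda}:=\pi^{-1/2}\sin(\lambda\,\cdot)\qquad(\lambda=1,2,\ldots).$$
Let $x_{0}\in(0,1/20]$. We write $f(x):=m(1+x)$, and we assume that $f(0)=0$ and $0<f\le1$ in $(0,x_{0}]$. Given integers $1<\lambda_{1}<\lambda_{2}<\ldots$ and positive numbers $\alpha_{k}$ with
\begin{equation}\label{eta}
\eta:=\sum_{k}\lambda_{k}^{4}\alpha_{k}^{2}\le10^{-4},
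\end{equation}
we take the data
\begin{equation}\label{exdata}
u_{0}:=y_{0}e_{1}+\sum_{k}\alpha_{k}e_{\lambda_{k}},\qquad
u_{1}:=-e_{1}+\sum_{k}\alpha_{k}\lambda_{k}\tilde{e}_{\lambda_{k}}.
\end{equation}
Here $y_{0}>0$ is chosen so that $\sigma_{0}=1+x_{0}$. In particular $0.99\le y_{0}\le1.05$.

The solution of Theorem~\ref{A} has the form $u=ye_{1}+v$, where $v$ has components $z_{k}(t)\in\re^{2}$ with respect to the pairs $(e_{\lambda_{k}},\tilde{e}_{\lambda_{k}})$. We set
$$x:=\sigma-1,\qquad c:=f(x),\qquad w:=-y',\qquad q:=\langle Av,v'\rangle=\sum_{k}\lambda_{k}^{2}\,z_{k}\cdot z_{k}'.$$
Then $x>0$ in $[0,T)$, and
\begin{equation}\label{system}
\ep w'+bw=cy,\qquad w(0)=1,\qquad\qquad x'=-2yw+2q,\qquad q(0)=0.
\end{equation}
Each $z_{k}$ solves (\ref{mode}) with $\lambda=\lambda_{k}$, and the constant in (\ref{wronsk}) is $\alpha_{k}^{2}\lambda_{k}$. We put $Z_{k}(t):=\max_{[0,t]}|z_{k}|$.

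Let $[0,S)\subseteq[0,T)$ now be the largest interval in which the lowest mode dominates, in the sense that
$$|q|<w/20.$$

\begin{prop}\label{p2}
Let $\ep\le f(x_{0})$. The following statements hold in $[0,S)$.
\begin{enumerate}
\item We have $19/20\le y\le21/20$, and
\begin{equation}\label{xw}
\frac{9}{5}w\le-x'\le\frac{11}{5}w,\qquad\qquad\frac{1}{2}\min_{[x(t),x_{0}]}f\le w(t)\le\frac{2}{b(t)}.
\end{equation}
\item For every $k$ we have $|z_{k}'|\le2\lambda_{k}^{2}Z_{k}w$.
\item If $-\ep c'/c\le2b$ in $[0,t]$, then $F_{v}(t)\le2\eta$ and $Z_{k}(t)^{2}\le2\alpha_{k}^{2}$ for every $k$.
\item If $\ep w(\bar{t})\ge\frac{2}{3}b(\bar{t})x(\bar{t})$ for some $\bar{t}<S$, then $w\ge w(\bar{t})/6$ in $[\bar{t},S)$, and $S-\bar{t}\le5\ep/b(\bar{t})$.
\item If $S<+\infty$ and $|q|\le w/40$ in $[0,S)$, then $S=T$ and $x(t)\to0$ as $t\to T^{-}$.
\end{enumerate}
\end{prop}

\paragraph{Proof of Proposition \ref{p2}}
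(1) Since $w>0$, the function $y$ decreases. As long as $y\ge19/20$, the bounds for $x'$ follow from (\ref{system}). They give $y_{0}-y=\int_{0}^{t}w\le5x_{0}/9\le1/36$, so that $y$ never reaches $19/20$. The bounds for $w$ follow from Lemma~\ref{ode}, because $c/2-w\le\ep w'\le2-bw$.

(2) We compare the formulae
$$e^{B/\ep}z_{k}'=z_{k}'(0)-\frac{\lambda_{k}^{2}}{\ep}\int_{0}^{t}e^{B/\ep}cz_{k},\qquad
e^{B/\ep}w=1+\frac{1}{\ep}\int_{0}^{t}e^{B/\ep}cy,$$
using that $y\ge1/2$ and $|z_{k}'(0)|\le\lambda_{k}Z_{k}$.

(3) Apply (\ref{derF}) to $v$ and to each of its components, and recall that $\ep\le c(0)$.

(4) For $t\ge\bar{t}$ we have $\ep w'\ge-b(\bar{t})w\ge\frac{5}{9}b(\bar{t})x'$. Hence
$$\ep w(t)\ge\ep w(\bar{t})-\frac{5}{9}b(\bar{t})x(\bar{t})\ge\frac{\ep w(\bar{t})}{6}.$$
Thus $-x'\ge3w(\bar{t})/10$. Since $x$ stays positive, the bound for $S-\bar{t}$ follows.

(5) If $S<T$, then $w(S)>0$ by (\ref{xw}), so that $|q(S)|<w(S)/20$. This contradicts the definition of $S$, and therefore $S=T$. If the decreasing function $x$ had a positive limit, then $\log c$ would have bounded variation in $[0,T)$. By (\ref{BV}) neither alternative of Theorem~\ref{A} could occur.\qed

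\subsection{Proof of Theorem \ref{t2}}

For $0<x<1$ we have $f(x)=x\,\ell(x)^{-a}$, where $\ell(x):=1+\log(1/x)$, and
$$\frac{xf'(x)}{f(x)}=1+\frac{a}{\ell(x)}.$$
As $x\to0^{+}$, $g'(1+x)$ is comparable with $\ell(x)^{-a}$, and $\Phi(1+x)$ with $\ell(x)^{a+1}$. Thus $(H_{p})$ means $\theta(a+1)\le a$, namely $p\le a/(a+2)$. Statement (1) follows from Theorem~\ref{t1} if $\sigma_{0}>1$, and from Theorem~\ref{B} and the remark after it if $\sigma_{0}<1$.

Let now $p>a/(a+2)$. We fix $x_{0}\le1/20$ so small that $1\le xf'/f\le4/3$ in $(0,x_{0}]$. We take the data (\ref{exdata}) with
$$\lambda_{k}:=2^{k},\qquad\qquad\alpha_{k}:=\alpha_{0}\lambda_{k}^{-2-1/100},$$
where $\alpha_{0}>0$ is small enough for (\ref{eta}) to hold. Let $\ep\le f(x_{0})/2$.

In $[0,S)$ the coefficient $c$ is decreasing. Hence $X:=c/(2b)$ satisfies $X(0)\le1$ and $\ep X'+bX\le(1+\ep)c/2\le cy$. Comparing with (\ref{system}) we get
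\begin{equation}\label{wlow}
w\ge\frac{c}{2b}\qquad\mbox{in }[0,S).
\end{equation}

\paragraph{\textsc{Inertia prevails in finite time}}
Let $[0,\bar{t})\subseteq[0,S)$ be the largest interval in which $\ep w<\frac{2}{3}bx$. It is not empty, because $\ep\le x_{0}/2$. In this interval (\ref{xw}) gives
\begin{equation}\label{phase1}
-\ep\frac{x'}{x}\le-\ep\frac{c'}{c}\le\frac{4}{3}\cdot\frac{11}{5}\cdot\frac{2}{3}\,b\le2b.
\end{equation}
In particular $x\ge x_{0}e^{-2B/\ep}$, and by Proposition~\ref{p2}(2),(3) we have $|q|\le4\eta w$. From (\ref{wlow}) and $\ep w<\frac{2}{3}bx$ we also obtain
$$\ep(1+t)^{2p}\le\frac{4}{3}\ell(x(t))^{a}\le\frac{4}{3}\left(\ell(x_{0})+\frac{2B(t)}{\ep}\right)^{a}.$$
Now $B(t)$ grows like $t^{1-p}$ if $p<1$ and like $\log t$ if $p=1$, while $2p>a(1-p)$. Therefore $\bar{t}<+\infty$. The equality $\bar{t}=S$ is excluded by Proposition~\ref{p2}(5) and the lower bound for $x$. Hence $\bar{t}<S$, and Proposition~\ref{p2}(4) applies at $\bar{t}$.

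\paragraph{\textsc{The zero of $m$ is reached}}
By (\ref{phase1}), Proposition~\ref{p2}(3) and (\ref{BV}) we have $cF_{v}\le2\eta c(\bar{t})$ in $[\bar{t},S)$. Then (\ref{virial}) gives $|\ep q'+bq|\le2\eta c(\bar{t})$. Using (\ref{wlow}), for $t\in[\bar{t},S)$ we find
$$|q(t)|\le4\eta w(\bar{t})+10\eta\frac{c(\bar{t})}{b(\bar{t})}\le24\eta w(\bar{t})\le144\eta w(t)\le\frac{w(t)}{40}.$$
By Proposition~\ref{p2}(5) we conclude that $T=S<+\infty$ and $x(t)\to0$ as $t\to T^{-}$.

\paragraph{\textsc{Blow-up}}
In this step $C$ denotes constants independent of $k$ and $t$. Since $w'$ is bounded and $w\ge w(\bar{t})/6$ near $T$, the function $w$ has a positive limit at $T$. Hence by (\ref{xw}), in a left neighbourhood of $T$,
$$\frac{c'(t)}{c(t)}\le\frac{x'(t)}{x(t)}\le-\frac{1}{2(T-t)},\qquad\qquad c(t)\ge(T-t)^{2}.$$
For large $k$ we can thus apply Proposition~\ref{p1} to $z_{k}$, with $\kappa=1/2$, $t_{*}=T$, a fixed $t_{1}$, and $t_{2}=T-\lambda_{k}^{-1/3}$. Since the energy $E$ of $z_{k}$ is nonincreasing in $[0,T)$, we obtain
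$$|z_{k}'(t)|\le C\alpha_{k}\lambda_{k}^{1-1/48}\qquad\mbox{for }T-\lambda_{k}^{-1/3}\le t<T.$$
On the other hand $|z_{k}||z_{k}'|\ge\alpha_{k}^{2}\lambda_{k}/C$ by (\ref{wronsk}). For the same values of $t$ we therefore have
$$|Au(t)|\ge\lambda_{k}^{2}|z_{k}(t)|\ge C^{-1}\lambda_{k}^{1/48-1/100}.$$
This proves that $|Au(t)|\to+\infty$ as $t\to T^{-}$.\qed

\subsection{Proof of Theorem \ref{t3}}

The function $f$ is made of infinitely many stages that accumulate at $x=0$. As $x$ decreases through a stage it meets a bottleneck, where the solution waits until the friction is weak. Then it meets a plateau, which accelerates it, and finally a train of spikes, which amplifies one high mode.

\paragraph{\emph{Step 1 -- The nonlinearity and the data}}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ in $(-\infty,0]$, $\chi=1$ in $[1,+\infty)$, and $\chi(r)=e^{-1/r}$ in $(0,1/2]$. Fix also a smooth function $\psi:\re\to[0,1]$, supported in $[0,1]$ and not identically zero.

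Let $x_{0}:=1/20$ and $\xi_{1}:=1/400$. Given $\xi_{k}$ we set
$$H_{k}:=\xi_{k}^{k+1},\qquad h_{k}:=H_{k}/2000,\qquad N_{k}:=k(k+2).$$
Then we choose, in this order, $\ep_{k}>0$ (Step~2), $\mu_{k}\in(0,h_{k}]$ (Step~3), and a large integer $\rho_{k}$ (Step~4). Finally we set
$$\lambda_{k}:=\rho_{k}^{k+2},\qquad\alpha_{k}:=\lambda_{k}^{-k-2},\qquad\xi_{k+1}:=\frac{1}{40\lambda_{k}^{2}}.$$
We always require that $\rho_{k}^{-2}\le\xi_{k}/(2N_{k})$ and $\lambda_{k}^{-2k}\le10^{-4}2^{-k}$. Then $\xi_{k+1}\le\xi_{k}/80$, the sequence $\lambda_{k}$ is increasing, (\ref{eta}) holds, and the data (\ref{exdata}) are of class $C^{\infty}$.

We put $f:=h_{1}$ in $[9\xi_{1},+\infty)$. In the $k$-th stage $[9\xi_{k+1},9\xi_{k}]$ we put
$$f(x):=\begin{cases}
\mu_{k}+(h_{k}-\mu_{k})\chi(x/\xi_{k}-8) & \mbox{in }[7\xi_{k},9\xi_{k}],\\
H_{k}+(\mu_{k}-H_{k})\chi(x/\xi_{k}-6) & \mbox{in }[5\xi_{k},7\xi_{k}],\\
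h_{k+1}+(H_{k}-h_{k+1})\chi(x/\xi_{k}-4) & \mbox{in }[3\xi_{k},5\xi_{k}],\\
h_{k+1}+\dfrac{\rho_{k}^{3}}{\lambda_{k}^{2}}\displaystyle\sum_{i=1}^{N_{k}}
\psi\left(\rho_{k}^{2}\left(x-\xi_{k}-\frac{i\xi_{k}}{N_{k}}\right)\right) & \mbox{in }[9\xi_{k+1},3\xi_{k}].
\end{cases}$$
Thus $f=\mu_{k}$ in $[7\xi_{k},8\xi_{k}]$, $f=H_{k}$ in $[5\xi_{k},6\xi_{k}]$, and there are $N_{k}$ disjoint spikes in $(\xi_{k},3\xi_{k})$. In this stage $0<f\le\xi_{k}$. Consequently
\begin{equation}\label{after}
f\le\lambda_{k}^{-2}\quad\mbox{in }(0,\xi_{k}],\qquad\mbox{and moreover}\qquad h_{k+1}\le\lambda_{k}^{-4}.
\end{equation}
For $j\le k$ we have $|f^{(j)}|\le C_{j}(\xi_{k}+1/\rho_{k})$ in the $k$-th stage, with $C_{j}$ independent of $k$. Hence all derivatives of $f$ tend to zero as $x\to0^{+}$. Setting $f(0):=0$, the function $m(r):=f(|r-1|)$ is of class $C^{\infty}$ and vanishes only at $r=1$.

We use the notations of Section~\ref{sec:dec}. Each parameter below is chosen by means of estimates that involve only the previous parameters, and that hold whatever the later choices are.

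\paragraph{\emph{Step 2 -- Choice of $\ep_{n}$}}
Once $\xi_{n}$ is known, $f$ is determined in $[9\xi_{n},x_{0}]$. Consider the times $t<S$ with $x(t)\ge9\xi_{n}$. For these times (\ref{xw}) bounds $w$ from below. It then bounds $t$, $1/b$, $w$ and $|c'|/c$ from above, independently of $\ep\le h_{1}$ and $p\in[0,1]$. We can therefore choose $\ep_{n}\le h_{1}/n$, smaller than the previous ones, so that for $\ep=\ep_{n}$
\begin{equation}\label{epn}
\ep\frac{|c'|}{c}\le2b,\qquad\frac{\ep w}{b}\le\frac{\xi_{n}}{20}\qquad\mbox{whenever $t<S$ and $x(t)\ge9\xi_{n}$.}
\end{equation}

\paragraph{\emph{Step 3 -- Choice of $\mu_{n}$}}
We set
$$\mu_{n}:=\min\left\{h_{n},\ \frac{\xi_{n}}{10}\left(\frac{\ep_{n}h_{n}}{\xi_{n}}\right)^{n}\right\},\qquad\qquad
w_{n}:=\frac{1}{12}\min_{[5\xi_{n},x_{0}]}f.$$
The sequence $w_{n}$ is nonincreasing, and $w_{n}$ does not depend on $\rho_{n}$. We claim that, for $\ep=\ep_{n}$ and $p\in[1/n,1]$,
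\begin{equation}\label{fast}
w\ge w_{n}\quad\mbox{in }[0,S),\qquad\mbox{and hence}\qquad S\le1/w_{n}.
\end{equation}
If $x>5\xi_{n}$ in $[0,S)$, this follows from (\ref{xw}). Otherwise we drop the index $n$ from $\xi_{n}$, $h_{n}$, $H_{n}$, $\mu_{n}$, and for $j=5,\ldots,9$ we call $t_{j}$ the time at which $x=j\xi$.

\subparagraph{\textsc{The bottleneck}}
The function $e^{-B/(2\ep)}/b$ is nonincreasing. So, if $c\le M$ in $[s,t]$, equation (\ref{system}) gives
\begin{equation}\label{coast}
w(t)\le w(s)\frac{b(t)}{b(s)}e^{-(B(t)-B(s))/(2\ep)}+\frac{2M}{b(t)}.
\end{equation}
We show that
\begin{equation}\label{late}
\frac{\ep h}{b(t_{7})^{2}}\ge\frac{\xi}{40}.
\end{equation}
Assume the contrary. Then $(1+t_{7})^{2}\le(\xi/(\ep h))^{n}$, because $p\ge1/n$. Moreover (\ref{epn}) and (\ref{coast}), with $s=t_{9}$ and $M=h$, give $\ep w(t_{8})/b(t_{8})\le\xi/10$. Integrating (\ref{coast}) with $s=t_{8}$ and $M=\mu$ we arrive at
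$$\frac{5}{11}\xi\le\int_{t_{8}}^{t_{7}}w\le\frac{2\ep w(t_{8})}{b(t_{8})}+2\mu(1+t_{7})^{2}\le\frac{2}{5}\xi,$$
which is absurd.

\subparagraph{\textsc{The plateau}}
Let $b_{6}:=b(t_{6})$. By (\ref{late}) we have $\ep H\ge50\,\xi b_{6}^{2}$. Suppose that $\ep w<4\xi b_{6}$ in the whole interval $[t_{6},t_{5}]$. In this interval $c=H$ and $bw\le4H/50$, so that $\ep w'\ge H/2$. Multiplying by $2\ep w$ and integrating we get
$$\ep^{2}w(t_{5})^{2}\ge\ep H\int_{t_{6}}^{t_{5}}w\ge\frac{250}{11}\,\xi^{2}b_{6}^{2}>16\,\xi^{2}b_{6}^{2},$$
a contradiction. Hence at some $\bar{t}\in[t_{6},t_{5}]$ we have $\ep w\ge4\xi b_{6}\ge\frac{2}{3}bx$. Now (\ref{fast}) follows from (\ref{xw}) and Proposition~\ref{p2}(4).

\paragraph{\emph{Step 4 -- Choice of $\rho_{k}$}}
We claim that, if $\rho_{k}$ is large enough, then for every $n\le k$, $\ep=\ep_{n}$ and $p\in[1/n,1]$ we have
\begin{gather}
\lambda_{k}^{2}|z_{k}||z_{k}'|\le\frac{2^{-k}w_{k}}{100}\qquad\mbox{in }[0,S),\label{feedback}\\
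\lambda_{k}^{2}|z_{k}(t)|\ge k\qquad\mbox{if $t<S$ and $x(t)=\xi_{k}$.}\label{large}
\end{gather}
We drop the index $k$ from $z$, $\lambda$, $\alpha$, $\rho$, $\xi$, $N$, $H$. In this step the constants $C$, and those implied by the symbol $O$, depend only on $k$ and on the parameters chosen before $\rho$. By (\ref{fast}) and (\ref{xw}) we have
\begin{equation}\label{unif}
1/C\le\ep\le1,\qquad S\le C,\qquad1/C\le-x'\le C\quad\mbox{in }[0,S).
\end{equation}

\subparagraph{\textsc{Before the spikes}}
The total variation of $\log c$ while $x\ge5\xi$ is at most $C$, and $c$ is nonincreasing while $3\xi\le x\le5\xi$. By (\ref{BV}), as long as $x\ge3\xi$ we have $E\le C\alpha^{2}\lambda^{2}$, hence $|z|+|z'|\le C\alpha\lambda$. For these times $\lambda^{2}|z||z'|\le C\lambda^{-2k}$, which gives (\ref{feedback}) for large $\rho$.

We may thus assume that $x$ takes the values $4\xi$ and $3\xi$ at times $t_{4}<t_{3}<S$. Set $\omega:=(\log\lambda)^{-1/8}$. We show that
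\begin{equation}\label{entry}
|z(t_{3})|+|z'(t_{3})|\le C\omega\alpha\lambda.
\end{equation}
For $t<t_{4}$ the function $r:=x/\xi-4$ is comparable with $t_{4}-t$, by (\ref{unif}). When $1/\log\lambda\le r\le1/2$ we have $\chi(r)\ge1/\lambda$. For large $\rho$, by (\ref{after}), this gives
$$(H-h_{k+1})\chi(r)\ge\frac{1}{C\lambda}\ge h_{k+1},$$
and consequently
$$c\ge\frac{1}{C\lambda},\qquad\qquad-\frac{c'}{c}\ge\frac{|r'|}{2r^{2}}\ge\frac{1}{C(t_{4}-t)^{2}}.$$
Hence, for a suitable large constant $C_{0}$ and all large $\rho$, Proposition~\ref{p1} applies with
$$\kappa=1,\qquad t_{*}=t_{4},\qquad t_{1}=t_{4}-\frac{1}{C_{0}},\qquad t_{2}=t_{4}-\frac{C_{0}}{\log\lambda}.$$
It gives $E(t_{2})\le C\omega^{2}\alpha^{2}\lambda^{2}$. Since $\lambda^{2}c(t_{2})\ge1$, we get $|z(t_{2})|\le C\omega\alpha\lambda$. Since $E$ is nonincreasing in $[t_{2},t_{3}]$, we also have $|z'|\le C\omega\alpha\lambda$ in that interval. This proves (\ref{entry}).

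\subparagraph{\textsc{Across the spikes}}
We use the new time $s:=\int_{0}^{t}e^{-B/\ep}$, which satisfies $1/C\le ds/dt\le1$, and we denote $d/ds$ by a dot. Equation (\ref{mode}) becomes
$$\ddot{z}+Vz=0,\qquad\qquad V:=\ep^{-1}\lambda^{2}c\,e^{2B/\ep}.$$
While $x$ goes from $3\xi$ to $\xi$, it crosses a gap and then, $N$ times, a spike followed by a gap. By (\ref{unif}) and (\ref{after}), a gap lasts a time $d\in[1/C,C]$, during which $0\le V\le C\rho^{-2}$. A spike lasts at most $C\rho^{-2}$, and its strength $\Gamma:=\int V\,ds$ lies in $[\rho/C,C\rho]$.

In both cases the product of the duration and of $\int V\,ds$ is $O(1/\rho)$. The integral form of the equation then shows that the transfer matrices of a gap and of a spike, acting on position and velocity, are
$$\begin{pmatrix}1&d\\0&1\end{pmatrix}+O(1/\rho)\qquad\mbox{and}\qquad
\begin{pmatrix}0&0\\-\Gamma&0\end{pmatrix}+O(1).$$
Over part of a gap or of a spike they are $O(1)$ and $O(\rho)$, respectively. A spike followed by a gap has the matrix
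$$-\Gamma\left[\begin{pmatrix}d&0\\1&0\end{pmatrix}+O(1/\rho)\right].$$
Let $\mathcal{M}(t)$ be the transfer matrix from $t_{3}$ to $t$. When $x(t)=\xi$, its upper left entry is
$$\mathcal{M}_{11}(t)=(-1)^{N}\Gamma_{1}\cdots\Gamma_{N}\,\big(d_{1}\cdots d_{N}+O(1/\rho)\big).$$
After that time $V\le C$ by (\ref{after}), and the remaining time is at most $C$. Since $\rho^{N}=\lambda^{k}$, for large $\rho$ we conclude that
\begin{equation}\label{transfer}
\|\mathcal{M}(t)\|\le C\lambda^{k}\quad\mbox{in }[t_{3},S),\qquad\quad
|\mathcal{M}_{11}(t)|\ge\lambda^{k}/C\quad\mbox{if }x(t)=\xi.
\end{equation}

\subparagraph{\textsc{Proof of (\ref{feedback}) and (\ref{large})}}
By (\ref{entry}) and (\ref{transfer}), in $[t_{3},S)$ we have $|z|+|z'|\le C\omega\alpha\lambda^{k+1}=C\omega/\lambda$. Hence
$$\lambda^{2}|z||z'|\le C\omega^{2}.$$
Let now $\mathcal{X}$ be the $2\times2$ matrix whose rows are $z$ and $\dot{z}$ at time $t_{3}$. By (\ref{wronsk}) its determinant is $\alpha^{2}\lambda$, and by (\ref{entry}) its norm is at most $C\omega\alpha\lambda$. So its least singular value is at least $\alpha/(C\omega)$. Since $z(t)$ is the first row of $\mathcal{M}(t)\mathcal{X}$, when $x(t)=\xi$ we obtain
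$$\lambda^{2}|z(t)|\ge\lambda^{2}\,|\mathcal{M}_{11}(t)|\,\frac{\alpha}{C\omega}\ge\frac{1}{C\omega}.$$
As $\omega\to0$ when $\rho\to+\infty$, both (\ref{feedback}) and (\ref{large}) hold for large $\rho$. This completes the choice of the parameters.

\paragraph{\emph{Step 5 -- Conclusion}}
Let $\ep=\ep_{n}$ and $p\in[1/n,1]$. It remains to control the modes with $k<n$. As long as $x\ge9\xi_{n}$ we have $Z_{k}\le\sqrt{2}\,\alpha_{k}$, by (\ref{epn}) and Proposition~\ref{p2}(3). By (\ref{xw}), the integral of $w$ over the rest of $[0,S)$ is at most $5\xi_{n}$. Hence Proposition~\ref{p2}(2) gives
$$Z_{k}(t)\le\sqrt{2}\,\alpha_{k}+10\lambda_{k}^{2}\xi_{n}Z_{k}(t)\le\sqrt{2}\,\alpha_{k}+\frac{1}{4}Z_{k}(t),$$
so that $Z_{k}\le2\alpha_{k}$ in $[0,S)$. We use Proposition~\ref{p2}(2) again for $k<n$, and (\ref{feedback}) together with (\ref{fast}) for $k\ge n$. We find that
$$|q|\le8\eta w+\frac{w_{n}}{100}\le\frac{w}{40}\qquad\mbox{in }[0,S).$$
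By (\ref{fast}) and Proposition~\ref{p2}(5), we have $T=S<+\infty$ and $x(t)\to0$ as $t\to T^{-}$. Therefore $x$ takes all the values $\xi_{k}$, at times that converge to $T$. By (\ref{large}), at these times $|Au|\ge k$ for every $k\ge n$. Thus $u_{\ep_{n}}$ blows up.\qed

\end{document}
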